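# Self-Locking of Asymmetric Dark Matter: Wash-Out, Stability, and Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small Majorana mass $\delta m$ is thought to erase the asymmetry of Asymmetric Dark Matter once oscillations outpace the expansion and the collisional damping. We show that this criterion omits a leading term. Forward scattering on the dark matter itself generates a potential proportional to the asymmetry, which holds the asymmetry in place. We prove bounds on the wash-out that are valid for any expansion history and any damping rate. In the locked phase, the wash-out rate due to $s$-wave self-scattering is independent of the coupling. We prove that the collisionless locked state is linearly stable at every wavelength over an explicit range of parameters, and show that it ends in a collective instability. For a 5 GeV dark photon benchmark, the Majorana mass that the asymmetry can tolerate increases by about three orders of magnitude.

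## I. Motivation: When Is a Dark Asymmetry Erased?

In Asymmetric Dark Matter (ADM), the dark matter (DM) density is fixed by a conserved dark number $D$, which can be tied to the baryon number [1, 2]. A Majorana mass breaks $D$ and splits the DM particle $X$ into states of mass $m\pm\delta m$. Oscillations then regenerate $\bar X$, annihilation can restart, and the link to the baryon density can be lost [3–6]. The accepted condition for the asymmetry to survive, reviewed in Sec. VI of Ref. [2], is

$$\delta m^2\lesssim H\,\max(H,\Gamma).\tag{1}$$

Here $H$ is the Hubble rate and $\Gamma$ is the rate at which collisions destroy $X$–$\bar X$ coherence.

The density matrix equations behind Eq. (1) were developed in Refs. [5, 6]. Refs. [5, 7] included a potential sourced by the Standard Model plasma, and Ref. [8] added the decoherence due to DM self-scattering. Oscillations have also been applied to composite and atomic ADM [9, 10]. To our knowledge, no treatment includes the potential $U$ sourced by the dark asymmetry itself. Yet $U$ is first order in the self-scattering amplitude, whereas the elastic damping is second order. The dark photon that removes the symmetric abundance in many ADM models produces $U$ at tree level.

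The underlying physics is known in other fields. Potentials suppress neutron–antineutron oscillations in nuclei [11] and active–sterile neutrino oscillations in an asymmetric plasma [12]. Unequal scattering lengths shift and damp the coherence of atomic gases [13–15], and a population imbalance can trap itself in a bosonic Josephson junction [16]. Our stability analysis uses the dispersion relation method of collective neutrino oscillations [17].

Our results for ADM are as follows.

1. **Survival.** When $|U|\gg H,\Gamma$, Eq. (1) is replaced by
$$\delta m^2\lesssim \frac{U^2H}{\max(H,\Gamma)}.\tag{2}$$
The allowed $\delta m$ grows by the factor $|U|/\max(H,\Gamma)$. We prove this through two exact inequalities, which are optimal up to factors of 2 and 4.
2. **A universal rate.** For a locked Dirac fermion, self-scattering removes dark number at the rate $\delta m^2m^2\langle v\rangle/\pi$ per unit volume, where $\langle v\rangle$ is the mean relative speed. The coupling cancels.
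3. **Stability.** For a light vector mediator, the collisionless locked state has no growing mode until $2\delta m$ reaches about 0.8 of the mean field. Flavor waves then grow at a rate set by $\delta m$.

We derive the Boltzmann equation in Sec. II and bound its solutions in Sec. III. Sec. IV treats inhomogeneous perturbations, and Sec. V gives applications. Two technical calculations are placed in the appendices.

## II. The Boltzmann Equation with Forward Scattering

We take $X$ to be a Dirac fermion or a complex scalar. The gas is non-relativistic, non-degenerate, unpolarized in spin, and Maxwellian at temperature $T_X$. As in Refs. [5, 6], the momentum distribution is taken to be independent of "flavor" ($X$ or $\bar X$).

We assume that the self-interactions conserve $D$ and are dominated by the $s$-wave, with $k|a|\ll1$ for relative momentum $k$ and scattering length $a$. We also assume that the plasma carries no net charge under the mediator. This holds for a secluded sector, or for a light dark photon mixed with the photon.

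### A. Scattering Lengths

The comoving flavor density matrix is

$$Y=\tfrac12(\Sigma+\mathbf S\cdot\boldsymbol\tau),\qquad \eta\equiv S_z ,$$

where $\boldsymbol\tau$ are the Pauli matrices. With $s$ the entropy density, the total DM density is $n=s\Sigma$ and the dark number density is $n_D=s\eta$.

There are at most three $s$-wave scattering lengths:

- $a_{XX}$ describes $XX$ and, by CPT, $\bar X\bar X$. It is real.
- $a_+$ describes the flavor-symmetric $X\bar X$ state.
- $a_-$ describes the flavor-antisymmetric $X\bar X$ state.

The spin weights of the symmetric and antisymmetric flavor states are $(w_+,w_-)=(\frac14,\frac34)$ for a fermion and $(1,0)$ for a scalar. We define $d\equiv a_{XX}-a_+$.

Let $A$ be the scattering length operator on the internal states of a pair, with $A=0$ on states that statistics forbids in the $s$-wave. The pair $S$-matrix is $\mathcal S=1-2ikA-2k^2A^2+\dots$, with $k=mv/2$. The $s$-wave flux for identical particles is $2\pi v/k^2$.

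Let $\hat n$ be the spin and flavor density matrix and $\rho_2=\hat n\otimes\hat n$. Multiplying $\mathcal S\rho_2\mathcal S^\dagger-\rho_2$ by the flux gives the standard kinetic equation for a gas with internal states [13]:

$$\dot{\hat n}\big|_{\rm self}=-\frac{8\pi i}{m}{\rm Tr}_2\big[A\rho_2-\rho_2A^\dagger\big]+8\pi\langle v\rangle\,{\rm Tr}_2\Big[A\rho_2A^\dagger-\tfrac12\{A^\dagger A,\rho_2\}\Big].\tag{3}$$

Here $\langle v\rangle=4\sqrt{T_X/\pi m}$, and corrections of relative order $k|a|$ to the first term are dropped.

The traces are evaluated in Appendix A. The first term gives $\dot Y=-i(hY-Yh^\dagger)$, where, up to a real multiple of the identity,

$$h=\frac{Gs}{2}\big(\eta\,\tau_z+\kappa\,\mathbf S\cdot\boldsymbol\tau\big)-\frac{is}{2}\big(\sigma_+\bar Y+\sigma_-\tau_z\bar Y\tau_z\big).\tag{4}$$

The matrix $\bar Y$ is $Y$ with its diagonal entries exchanged, and

$$G=\frac{8\pi w_+}{m}{\rm Re}\,d,\qquad \kappa=\frac{{\rm Re}(w_+a_+-w_-a_-)}{2w_+{\rm Re}\,d},\qquad \sigma_\pm=-\frac{8\pi w_\pm}{m}{\rm Im}\,a_\pm .\tag{5}$$

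The anti-Hermitian part of Eq. (4) reproduces the flavor-blind and flavor-sensitive annihilation terms of Ref. [6], with $\sigma_\pm=\langle\sigma v\rangle_\pm$. The Hermitian part comes from the same amplitudes, and is the term that has been omitted.

The second term of Eq. (3) damps $\mathbf S_\perp=(S_x,S_y,0)$ at the rate

$$\Gamma_s=4\pi w_+\,n\langle v\rangle|d|^2 .\tag{6}$$

Ref. [8] has a term of this form for a vector mediator, with a coefficient $3/2$ times ours. The exact bounds below hold for either value.

### B. Evolution of the Asymmetry

We now add vacuum oscillations with frequency $\omega=2\delta m$. We also add inverse annihilation and the damping $\Gamma_{\rm bath}$ from plasma scattering, as in Ref. [6]. With $\sigma=\sigma_++\sigma_-$, the result is

$$\dot{\mathbf S}=(\omega\,\hat{\mathbf x}+U\hat{\mathbf z})\times\mathbf S-\Gamma\,\mathbf S_\perp,\qquad U=Gs\eta,\qquad \Gamma=\Gamma_{\rm bath}+\Gamma_s+n\sigma_+,\tag{7}$$

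$$\dot\Sigma=-\frac s2\Big[\sigma\big(\Sigma^2-|\mathbf S|^2\big)+2\sigma_+|\mathbf S_\perp|^2\Big]+2s\sigma Y_{eq}^2 .\tag{8}$$

The $\kappa$ term drops out because it is parallel to $\mathbf S$. It returns in Sec. IV. Setting $U=0$ recovers the existing equations.

Just after freeze-out, $n\simeq n_D$, so for nearly real $d$ we have $\Gamma_s/|U|=m\langle v\rangle|d|/2\ll1$. The potential therefore exceeds the elastic damping throughout the regime we consider.

### C. Examples

A vector of mass $m_V$ and coupling $g_X$ gives $a_{XX}=-a_+=a$ at tree level, where $a=mg_X^2/4\pi m_V^2$. For a fermion, $s$-channel exchange also contributes, so that

$$a_-=-a\left[1-\frac{2m_V^2}{4m^2-m_V^2}\right].$$

A scalar potential $\lambda|X|^4$ gives $a_+=2a_{XX}=\lambda/4\pi m$. Eq. (5) then yields:

| Model | $G$ | $\kappa$ |
|---|---|---|
| Fermion, vector mediator | $g_X^2/m_V^2$ | $\frac12-\frac32\,m_V^2/(4m^2-m_V^2)$ |
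| Scalar, vector mediator | $4g_X^2/m_V^2$ | $-\frac14$ |
| Scalar, quartic coupling | $-\lambda/m^2$ | $-1$ |

For the fermion, $\kappa$ lies between $0$ and $\frac12$ when $m_V<m$, and tends to $2$ for a heavy mediator. A fermion coupled only to a scalar mediator has $d=0$ at tree level, and Eq. (1) is unchanged at that order.

## III. Wash-Out of a Locked Asymmetry

### A. Exact Bounds

Suppose that $\mathbf S(t_0)=\eta_0\hat{\mathbf z}$ with $\eta_0>0$, that $s(t)$ is non-increasing, and that $G\neq0$. Let $\Gamma(t)\ge0$ be arbitrary. In particular, it may depend on the solution. Define

$$U_0=Gs\eta_0,\qquad \theta_0=\frac{2\delta m}{|U_0|}.$$

**Every solution of Eq. (7) satisfies**

$$\left|1-\frac{\eta(t)}{\eta_0}\right|\le\int_{t_0}^t\frac{4\,\delta m^2}{|U_0|}\,dt',\tag{9}$$

$$0\le1-\frac{\eta(t)^2}{\eta_0^2}\le4\theta_0(t)^2+8\int_{t_0}^t\Gamma\,\theta_0^2\,dt'.\tag{10}$$

*Proof.* The reflection $S_x\to-S_x$ reverses the sign of $G$, so we take $G>0$. With $C=S_x+iS_y$, Eq. (7) reads

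$$\dot C=(iU-\Gamma)C-i\omega\eta,\qquad \dot\eta=\omega\,{\rm Im}\,C.$$

Let $b=\omega/(Gs)=\eta_0\theta_0$, which is positive and non-decreasing. Because $U$ is proportional to $\eta$, we have $Ub=\omega\eta$ identically. The shift $c=C-b$ therefore removes the driving term:

$$\dot c=(iU-\Gamma)c-(\Gamma b+\dot b).\tag{11}$$

We integrate Eq. (11) along the actual solution, starting from $c(t_0)=-b(t_0)$. The potential contributes only phases, so

$$|c(t)|\le b(t_0)\,e^{-\int_{t_0}^t\Gamma}+\int_{t_0}^t(\Gamma b+\dot b)\,e^{-\int_{t'}^t\Gamma}\,dt'=b(t).\tag{12}$$

The equality holds because the integrand is the $t'$ derivative of $b(t')\,e^{-\int_{t'}^t\Gamma}$.

Thus $C$ stays in the disc of radius $b$ centered on $b$. In particular, $|{\rm Im}\,C|\le b$ and $|C|\le2b$. The first inequality gives $|\dot\eta|\le\omega b$, which integrates to Eq. (9).

Eq. (7) also gives $d|\mathbf S|^2/dt=-2\Gamma|C|^2$, so

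$$\eta_0^2-\eta^2=|C|^2+2\int_{t_0}^t\Gamma|C|^2dt'.\tag{13}$$

Inserting $|C|\le2b$ gives Eq. (10). $\square$

No expansion in $\delta m$ and no adiabatic approximation has been made. During radiation domination with constant $g_*$, the right side of Eq. (9) is at most $4\delta m^2/(5H|U_0|)$. No damping history can therefore erase the asymmetry while $\delta m^2\ll H|U_0|$. Eq. (10) is stronger when $\Gamma\ll|U_0|$, and it establishes Eq. (2).

### B. The Adiabatic Solution and a Universal Rate

Now suppose that the coefficients of Eq. (11) vary slowly on the time scale $|U+i\Gamma|^{-1}$. One integration by parts gives

$$c\simeq\frac{\Gamma b+\dot b}{iU-\Gamma}.$$

The initial transient is of order $b(t_0)$, and becomes negligible as $b\propto1/s$ grows. For $\Gamma\gg H$ we obtain

$$\dot\eta=-\frac{\omega^2\,\Gamma}{U^2+\Gamma^2}\,\eta .\tag{14}$$

This has the familiar form of an in-medium transition rate [11], except that $U$ depends on $\eta$. At $U=0$ it is the quantum Zeno rate behind Eq. (1). At $\Gamma=|U|$ it attains half of the bound in Eq. (9).

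If $|U|\gg\Gamma,H$, then $|c|\ll b$. The vector $\mathbf S$ does not oscillate, but tilts slowly with $S_x\simeq b$. We call this the *locked state*. Eq. (13) becomes

$$1-\frac{\eta^2}{\eta_0^2}=\theta_0^2+2\int\Gamma\,\theta_0^2\,dt,\tag{15}$$

with relative corrections of order $(\Gamma+H)/|U|$. This is one quarter of the bound in Eq. (10).

The same amplitude $d$ controls both $\Gamma_s$ and $U$. For $|{\rm Im}\,d|\ll|{\rm Re}\,d|$, it cancels in $\Gamma_s/U^2$. The contribution of self-scattering to the wash-out is therefore

$$\boxed{\ \dot n_D+3Hn_D=-\frac{\delta m^2m^2\langle v\rangle}{4\pi w_+}\,\frac{n}{n_D}\ }\tag{16}$$

For $n\simeq n_D$, this depends on neither the coupling nor the density. It is smaller than the Zeno rate by the factor $(m\langle v\rangle|d|/2)^2$.

The precise coefficient relies on all momenta having the same flavor direction. A misaligned momentum mode precesses at a frequency of about $(1+\kappa)U$, so alignment is maintained when $|(1+\kappa)U|\gg\Gamma$. This includes the vector models of Sec. II C.

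Let $\langle v\rangle\propto T^p$, with $p=\frac12$ before kinetic decoupling and $p=1$ afterward. During radiation domination, a small loss integrates to

$$\frac{\eta_0-\eta}{\eta_0}=\frac{\delta m^2m^2\langle v\rangle}{4\pi w_+(5-p)\,nH}.\tag{17}$$

All other terms in Eq. (15) are positive. Eq. (17) is therefore the smallest loss attainable in the locked regime, for any value of the coupling.

For example, take a fermion with the observed DM density, $T_X=T$ and $g_*=10.75$. A loss below 10% then requires

$$\delta m\lesssim1.0\times10^{-19}\ {\rm GeV}\left(\frac{T}{10\ {\rm MeV}}\right)^{9/4}\left(\frac{5\ {\rm GeV}}{m}\right)^{5/4}.$$

### C. The Relic Abundance

Since $|\mathbf S|\le\eta_0$, Eq. (8) shows that $\Sigma$ never exceeds the solution $\Sigma^{(0)}$ without oscillations. At given $T_X$, we may therefore evaluate $\Gamma$ in Eq. (10) on the standard freeze-out history.

Positivity of $Y$ gives $|\eta|\le|\mathbf S|\le\Sigma$, and Eq. (8) then implies $\dot\Sigma\ge-s\sigma\Sigma^2$. Integrating from any time $t_1$ at which $\eta(t_1)>0$,

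$$\frac{\eta(t_1)}{1+\eta(t_1)\int_{t_1}^\infty s\sigma\,dt}\le\Sigma_\infty\le\Sigma^{(0)}_\infty .\tag{18}$$

During radiation domination, the integral equals $s\sigma/H$ at $t_1$. The primordial asymmetry thus still sets the DM density if the lock holds until $n\sigma\ll H$. The lower bound does not depend on how the flavor evolves afterward.

## IV. Stability of the Locked State

A homogeneous solution is useful only if it survives spatial perturbations. We examine these in the collisionless limit, where the mean field is much larger than $\Gamma$ and $H$.

### A. The Dispersion Relation

Let $\mathbf p_{\mathbf v}(\mathbf x,t)$ be the flavor polarization at velocity $\mathbf v$, normalized to unit length in the background. A bar now denotes the Maxwellian average. With $\Lambda=Gs|\mathbf S|$, Eq. (4) gives

$$(\partial_t+\mathbf v\cdot\nabla)\,\mathbf p_{\mathbf v}=\big[\omega\hat{\mathbf x}+\Lambda(\bar p_z\hat{\mathbf z}+\kappa\bar{\mathbf p})\big]\times\mathbf p_{\mathbf v}.\tag{19}$$

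Gradient forces are smaller by $|\Lambda|/T_X$ at the relevant wavelengths, and are neglected. As before we take $\Lambda>0$, and we choose units in which $\Lambda=1$.

The locked state is $\mathbf p_{\mathbf v}=\mathbf e_3=(\sin\theta,0,\cos\theta)$, with $\sin\theta=\omega/\Lambda$. The total field in this state is $\Delta\,\mathbf e_3$, where $\Delta=1+\kappa$.

Perturbations along $\mathbf e_3$ stream freely and do not grow. We write the transverse perturbation as $\alpha\mathbf e_1+\beta\hat{\mathbf y}$, with $\mathbf e_1=(\cos\theta,0,-\sin\theta)$. The combinations $\psi_\pm=\alpha\mp i\beta\propto e^{-i\Omega t+i\mathbf q\cdot\mathbf x}$ obey

$$(\Omega-\mathbf q\cdot\mathbf v\mp\Delta)\,\psi_\pm=\mp\big(\kappa\bar\psi_\pm+\bar\alpha\sin^2\theta\big).\tag{20}$$

For ${\rm Im}\,\zeta>0$, define

$$I(\zeta)=\overline{(\zeta-\mathbf q\cdot\mathbf v)^{-1}},\qquad R_\pm=\frac1{I(\Omega\mp\Delta)}\pm\kappa .$$

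Solving Eq. (20) for $\psi_\pm$ and averaging gives $\bar\psi_\pm=\mp\bar\alpha\sin^2\theta/R_\pm$. Since $2\bar\alpha=\bar\psi_++\bar\psi_-$, a growing mode must satisfy

$$\mathcal D(\Omega)\equiv1+\frac{\sin^2\theta}{2}\left(\frac1{R_+}-\frac1{R_-}\right)=0 .\tag{21}$$

At $q=0$ the roots are $\Omega=\pm\cos\theta$. This is the frequency $U$ found in Eq. (11).

### B. Stability at All Wavelengths

**There is no growing mode, for any $\mathbf q$, if**

$$-1\le\kappa<\frac52\qquad\text{and}\qquad\sin^2\theta\le\min\left(\frac47,\ \frac{5-2\kappa}{7}\right).\tag{22}$$

This range of $\kappa$ includes both scalar models of Sec. II C, and the fermion with either a light or a heavy vector mediator.

*Proof.* We use three properties of $I$, proved in Appendix B:

- (a) ${\rm Im}(1/I)$ is positive. At fixed ${\rm Im}\,\zeta$, it is even in ${\rm Re}\,\zeta$ and non-increasing in $|{\rm Re}\,\zeta|$.
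- (b) ${\rm Re}(1/I)\ge0$ when ${\rm Re}\,\zeta\ge0$.
- (c) $|\zeta I|\le7/5$.

Suppose that Eq. (21) has a root with ${\rm Im}\,\Omega>0$. Since $\mathcal D(-\Omega^*)=\mathcal D(\Omega)^*$, we may take ${\rm Re}\,\Omega\ge0$. Because $\Delta\ge0$, we have $|{\rm Re}\,\Omega-\Delta|\le{\rm Re}\,\Omega+\Delta$. Property (a) then gives ${\rm Im}R_+\ge{\rm Im}R_->0$.

The imaginary part of Eq. (21) requires

$$\frac{{\rm Im}R_+}{|R_+|^2}=\frac{{\rm Im}R_-}{|R_-|^2},$$

so $|R_+|\ge|R_-|$. The triangle inequality applied to Eq. (21) now gives

$$|R_-|\le\sin^2\theta .$$

On the other hand, $|\Omega+\Delta|>\Delta$, so property (c) gives $|1/I(\Omega+\Delta)|>\frac57(1+\kappa)$. For $\kappa\ge0$, it follows that

$$|R_-|>\tfrac57(1+\kappa)-\kappa=\frac{5-2\kappa}{7}.$$

For $-1\le\kappa\le0$, property (b) gives

$$|R_-|^2>\tfrac{25}{49}(1+\kappa)^2+\kappa^2\ge\tfrac{25}{74}>\left(\tfrac47\right)^2 .$$

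In either case $|R_-|>\sin^2\theta$ under Eq. (22), which is a contradiction. $\square$

### C. The End of the Locked Phase

As the universe expands, $\sin\theta$ increases. The homogeneous locked solution exists up to $\sin\theta=1$, but for every $\kappa>-1$ it becomes unstable before that point.

To see this, set $\Omega=i\gamma$. Then $R_+=-R_-^*$, and $\mathcal D=1-\sin^2\theta\,{\rm Re}(1/R_-)$ is real. It is continuous and tends to 1 as $\gamma\to\infty$. A growing mode therefore exists whenever

$$\sin^2\theta\ {\rm Re}\,\frac{1}{1/I(\Delta+i0)-\kappa}>1 .\tag{23}$$

Let $v_0=\sqrt{T_X/m}$. At small $q$, the denominator is $1-q^2v_0^2/\Delta+O(q^4)$. Eq. (23) therefore holds for some $q$ once $\sin\theta$ is sufficiently close to 1.

For a fermion with a light vector mediator, $\kappa=\frac12$. Choose $qv_0=\Delta/(1.6\sqrt2)$. Eq. (B1) gives $\Delta I(\Delta+i0)=1.280-0.219i$, and the real part in Eq. (23) equals 1.43. Together with Eq. (22), this places the onset of instability in the range

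$$0.75<\frac{2\delta m}{|\Lambda|}<0.84 .$$

Ref. [6] estimated that, without collisions, flavor-sensitive annihilation must wait a dephasing time $\sim1/(\delta m\,v_0^2)$. The instability provides a much faster route. Eq. (21) depends on $q$ only through $qv_0$. The maximum growth rate is therefore $\delta m$ times a function of $\theta$ and $\kappa$, however cold the gas is.

For a fully polarized gas, the flavor-sensitive rate is proportional to $1-|\bar{\mathbf p}|^2=\overline{|\mathbf p_{\mathbf v}-\bar{\mathbf p}|^2}$. The unstable eigenmode of Eq. (20) depends on $\mathbf v$, so this rate grows as $e^{2\gamma t}$ during the linear stage.

## V. Constraints and Signatures

### A. The Allowed Majorana Mass

Consider a fermion with $m=5$ GeV and $\alpha_X=g_X^2/4\pi=10^{-3}$, coupled to a dark photon with $m_V=1$ GeV. Then

$$d=10^{-2}\ {\rm GeV}^{-1},\qquad G=1.26\times10^{-2}\ {\rm GeV}^{-2},\qquad \sigma_+\simeq\frac{\pi\alpha_X^2}{m^2}=1.5\times10^{-24}\ {\rm cm^3/s}.$$

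This cross-section removes the symmetric abundance efficiently. We take $\eta_0=8.75\times10^{-11}$, $g_*=10.75$ and $T_X=T^2/(50\ {\rm MeV})$. For kinetic mixing below $10^{-6}$, $\Gamma_{\rm bath}$ is negligible at the temperatures below.

The integral in Eq. (15) is dominated by late times, and gives

$$1-\frac{\eta^2}{\eta_0^2}=\theta_0^2\left[1+\frac{\Gamma_s}{2H}+\frac{2n\sigma_+}{5H}\right].\tag{24}$$

The table lists the largest $\delta m$, in GeV, for which 90% of the asymmetry survives down to temperature $T$.

| $T$ | $U_0/H$ | $\Gamma_s/H$ | $n\sigma_+/H$ | With $U$ omitted | Guaranteed by Eq. (10) | From Eq. (24) |
|---|---|---|---|---|---|---|
| 10 MeV | $1.2\times10^5$ | 130 | 1.2 | $2\times10^{-22}$ | $6.9\times10^{-20}$ | $1.4\times10^{-19}$ |
| 1 MeV | $1.2\times10^4$ | 1.3 | 0.12 | $\sim4\times10^{-25}$ | $4.3\times10^{-22}$ | $8.7\times10^{-22}$ |

With $U$ omitted, the first entry follows from Eq. (14), which gives $\ln(\eta_0/\eta)\simeq\omega^2/(6\Gamma H)$. The second is the usual estimate $\delta m\sim H$.

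The potential raises the limit by factors of about 700 and 2000. In both rows $\sin^2\theta<0.13$, well inside the stable range of Eq. (22). The improvement is specific to the period after freeze-out. During freeze-out, $n\gg n_D$, and $\Gamma$ can exceed $|U|$.

### B. Annihilation at Late Times

Consider a locked gas with no incoherent symmetric component, so that $\Sigma=|\mathbf S|$. Eq. (8) gives the number of annihilations per unit volume and time:

$$\mathcal R=\frac{2\sigma_+\,\delta m^2}{G^2}.\tag{25}$$

This is independent of the density. Locked regions lack the $n^2$ enhancement on which indirect searches rely.

The potential can also matter in halos. Ref. [8] evolves the density matrix locally at each radius, starting from pure $X$, for $\delta m\gtrsim10^{-31}$ eV. Eq. (10) applies directly to such a calculation, with $s$ held constant.

Take the benchmark of that work, $m=100$ MeV and $\alpha_X=0.02$, with $m_V=60$ MeV and a density of $1\ {\rm GeV/cm^3}$. Then $U_0=5.4\times10^{-30}$ eV. Over 10 Gyr, $\int\Gamma\,dt<5$ for $\langle v\rangle\le10^{-3}$.

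At $\delta m=10^{-31}$ eV, Eq. (10) gives $\eta/\eta_0>0.96$. Less than 4% of the DM can annihilate, even though $\omega t\simeq100$ and $n\sigma t$ exceeds one. The lower end of that range of $\delta m$ should therefore be re-examined with the potential included. This estimate is local, and does not follow particles that stream in from less dense regions.

## VI. Summary and Outlook

A dark asymmetry protects itself against oscillations whenever the $XX$ and flavor-symmetric $X\bar X$ scattering lengths have different real parts. When the resulting potential dominates, the survival condition changes from Eq. (1) to Eq. (2). This is guaranteed by the exact bounds of Sec. III, and the remaining wash-out from self-scattering takes the universal form of Eq. (16). Sec. IV shows that the collisionless locked state is linearly stable until the mass splitting is comparable to the mean field.

We have not determined the nonlinear outcome of the instability, or the effect of collisions on modes with $q\neq0$. Our derivation also excludes $k|a|\gtrsim1$ and plasmas that carry a net charge under the mediator. The nonlinear problem is the most important of these, because it fixes the indirect detection signal once the lock is released.

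## Appendix A: Flavor Traces

The projectors onto $\{XX,\bar X\bar X\}$ and onto the symmetric and antisymmetric $X\bar X$ states are

$$\Pi_{XX}=\tfrac12(1+\tau_z\otimes\tau_z),\qquad \Pi_-=\tfrac14(1-\tau_i\otimes\tau_i),\qquad \Pi_+=1-\Pi_{XX}-\Pi_- .$$

Averaging over spin replaces $A$ by $w_+(a_{XX}\Pi_{XX}+a_+\Pi_+)+w_-a_-\Pi_-$ in the first term of Eq. (3). Thus $h=(8\pi s/m)\,{\rm Tr}_2[A(1\otimes Y)]$. The required traces are

$$\begin{aligned}{\rm Tr}_2[\Pi_{XX}(1\otimes Y)]&=\tfrac12(\Sigma+\eta\tau_z),\\ {\rm Tr}_2[\Pi_+(1\otimes Y)]&=\tfrac14(\Sigma+\mathbf S\cdot\boldsymbol\tau-2\eta\tau_z)=\tfrac12\bar Y,\\ {\rm Tr}_2[\Pi_-(1\otimes Y)]&=\tfrac14(\Sigma-\mathbf S\cdot\boldsymbol\tau)=\tfrac12\tau_z\bar Y\tau_z .\end{aligned}$$

Their real and imaginary coefficients give Eqs. (4) and (5).

For the second term of Eq. (3), note that $Y\otimes Y$ has no matrix elements between symmetric and antisymmetric flavor states. On the antisymmetric state, $A$ is a number and the term vanishes.

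On the symmetric states, $A=a_{XX}-d\,\Pi_+$. Up to the corrections already dropped, the bracket in Eq. (3) multiplies the matrix elements between $\Pi_+$ and $\Pi_{XX}$ by $-|d|^2/2$, and vanishes on the others. These elements carry all of $\mathbf S_\perp$ and none of $\eta$ or $\Sigma$. Multiplying by $8\pi\langle v\rangle nw_+$ gives Eq. (6).

## Appendix B: Response of a Maxwellian Gas

Properties (a)–(c) are immediate for $q=0$. Otherwise we choose units in which $qv_0=1$. On the real axis,

$$I(x+i0)=e^{-x^2/2}\Big[E(x)-i\sqrt{\pi/2}\Big],\qquad E(x)=\int_0^xe^{u^2/2}du .\tag{B1}$$

The function $I$ has negative imaginary part throughout the closed upper half-plane. At infinity, $I=1/\zeta+O(\zeta^{-3})$.

**Property (a).** The function $1/I-\zeta$ is bounded and analytic. Hence ${\rm Im}(1/I)$ equals ${\rm Im}\,\zeta$ plus the Poisson integral of its boundary value,

$$B(x)=\frac{\sqrt{\pi/2}\;e^{x^2/2}}{E^2+\pi/2}.$$

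This is even, and $B'$ has the opposite sign to $K=2Ee^{x^2/2}-x(E^2+\pi/2)$. We have $K(0)=0$ and $K'(0)=2-\pi/2>0$. For $x\ge0$, the inequality $E\le xe^{x^2/2}$ gives

$$K''=4xe^{x^2}-2Ee^{x^2/2}\ge0 .$$

Thus $K>0$, and $B$ decreases for $x>0$.

Both $B$ and the Poisson kernel are therefore positive superpositions of centered box functions. The convolution of two such boxes is even and non-increasing in $|x|$, which proves (a).

**Property (b).** ${\rm Re}\,I$ is the Poisson integral of an odd function that is positive for $x>0$. The kernel decreases with distance, so ${\rm Re}\,I\ge0$ when ${\rm Re}\,\zeta\ge0$. The same holds for ${\rm Re}(1/I)$.

**Property (c).** By the maximum modulus principle, it suffices to consider real $x$. With $\xi=x/\sqrt2$ and $F$ denoting Dawson's integral,

$$|xI|^2=[2\xi F(\xi)]^2+\pi\xi^2e^{-2\xi^2}.$$

The function $2\xi F=1-F'$ rises to its maximum, 1.285, at $\xi=1.502$. Also, $F(1)=0.5381$ and $F(1.2)=0.5073$ [18]. The second term peaks at $\xi=1/\sqrt2$ and then decreases.

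On the intervals $[0,1]$, $[1,1.2]$ and $[1.2,\infty)$, the sum is therefore at most $1.159+0.578$, $1.483+0.426$ and $1.652+0.254$, respectively. Each is below $(7/5)^2=1.96$, which proves (c).
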